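\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Cov}{\mathrm{Cov}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\title{Two speed TASEP with overtaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\sloppy

\begin{abstract}
We study the TASEP on $\Z$ with fast and slow particles, in which slow particles jump at rate $\alpha$ and are overtaken by fast ones at rate $\beta$. This is the two-species TASEP with arbitrary rates. For all $\alpha,\beta>0$ and every initial configuration, we determine the joint law of the time and the place at which a given fast particle exchanges with a given hole. It is the law of the minimum and the minimizer of a finite family of exponential last passage times.

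From this min--max formula we derive the large time behavior of $M$ slow particles. For $\alpha+\beta<1$ they form a moving bottleneck, and their trajectories converge jointly to a linear combination of two independent systems of reflected Brownian motions. The $j$th particle fluctuates as a weighted difference of the largest eigenvalues of independent GUE matrices of sizes $j$ and $M+1-j$.

We also find the limit laws in two regimes where the slow particles do not block the flow.
\end{abstract}

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), particles on $\Z$ jump one step to the right whenever their clock rings and the target site is empty. With one kind of particle the model is solvable in a strong sense. For any initial condition, the time at which a given particle passes a given hole is a last passage time with independent exponential weights. This representation survives if the particles have different jump rates, provided that they keep their order.

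Borodin, Ferrari and Sasamoto~\cite{BFS09} considered $M$ particles of rate $\alpha$ followed by infinitely many particles of rate $1$, and determined the process diagram. Inside the jam created by the slow particles, the fluctuations are those of the largest eigenvalue of Dyson's Brownian Motion on $M\times M$ matrices. For $\alpha<1/2$ the jam ends in a shock, whose diffusion coefficient they computed for $M=1$.

Here we let a fast particle overtake a slow one at rate $\beta>0$. The result is the two-species TASEP with arbitrary rates, also known as the totally asymmetric Arndt--Heinzel--Rittenberg model~\cite{AHR98}. It has two conservation laws. Unless $\alpha=1$ or $\beta=1$, neither the fast particles nor the holes evolve autonomously, and the usual last passage representation is lost.

The model is Yang--Baxter integrable~\cite{Can08}, and its hydrodynamic equations were analyzed in~\cite{CZ22}. One slow particle has been studied on a ring~\cite{Mal96,DE99} and on $\Z$~\cite{CZ24}. Less is known at finite times. Chen, de Gier, Hiki, Sasamoto and Usui~\cite{CGHSU} computed the probability of a total crossing for finitely many particles, when $\alpha+\beta=1$ and the two species are initially separated. They posed the extension to general rates as a problem, and noted that their observable does not directly describe the infinite system. Recently Maga and T\'oth~\cite{MT26}, working with rates given by differences of speeds, showed that the time needed to sort a finite system across one fixed cut between fast and slow types is a last passage time.

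Our main result, Theorem~\ref{ThmMinMax}, replaces the last passage representation. It holds for all rates, all initial configurations and any number of slow particles, in the finite or the infinite system. The time at which a fast particle passes a hole is distributed as a \emph{minimum of last passage times}, and the minimizer gives the place of the exchange.

We then return to the setting of~\cite{BFS09}, with $M$ slow particles. When $\alpha+\beta<1$, they leave a jam behind them and let a dilute stream pass through. Each of them then feels its neighbors in two ways: the one in front deprives it of holes, and the one behind deprives it of fast particles. Theorem~\ref{ThmJam} shows that on the diffusive scale these two effects separate into two independent copies of the reflected Brownian system that underlies~\cite{BFS09}, with opposite orientations. To our knowledge, no fluctuation result for more than one slow particle was available for generic $\alpha,\beta$.

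The proof of Theorem~\ref{ThmMinMax} starts from the interchangeability of exponential queues~\cite{Web79}, in its last passage form~\cite{BEMSS}. The idea that it makes overtaking on one side of a fixed cut invisible is due to~\cite{MT26}. The difficulty here is that the relevant cut is random, since it is not known in advance which slow particles will have been overtaken. We resolve this by showing that the passage times are unimodal in the cut, so that only two neighboring cuts need to be compared. For the comparison we split one slow particle into a hole and a particle, as is done for a second class particle in~\cite{FP05}. The formula gives one-point laws only, but it does so from every initial condition, and this yields enough martingales to identify the joint limit in Theorem~\ref{ThmJam}.

\vspace{0.5em}\emph{Outline.} Section~\ref{SectModel} contains the definitions, the exact formula and the process diagram. The formula is proven in Section~\ref{SectLPP}. Section~\ref{SectJam} deals with the jam regime and Section~\ref{SectOther} with the remaining regions.

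\section{Model and Results}\label{SectModel}

Each site of $\Z$ carries one of three letters: $\ff$ (fast particle), $\sw$ (slow particle) or $\hh$ (hole). Neighboring letters are exchanged according to
\begin{equation}\label{eqRates}
\ff\hh\to\hh\ff\ \text{ at rate }1,\qquad
\sw\hh\to\hh\sw\ \text{ at rate }\alpha,\qquad
\ff\sw\to\sw\ff\ \text{ at rate }\beta .
\end{equation}
The rates $\alpha,\beta>0$ are arbitrary; in particular we do not assume $\alpha<1$. Letters of the same type keep their order. Setting $\beta=0$ gives the model of~\cite{BFS09}.

\subsubsection*{An exact formula for arbitrary initial conditions}

Fix a fast particle and a hole to its right. Let $w$ be the word read from the former to the latter, both included, and let $\sw_1,\dots,\sw_M$ be its slow particles from left to right. Denote by $G$ the time at which the two chosen letters exchange, and by $K\in\{0,\dots,M\}$ the number of slow particles that the fast one has overtaken by then. The fast particle has then made $K$ jumps plus one for each hole of $w$, so $K$ determines the place of the exchange. No letter can enter the stretch between the two chosen ones. Hence the law of $(G,K)$ depends only on $w$.

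A \emph{cell} of $w$ is a pair $(x,y)$ of its letters, with $x$ to the left of $y$, of type $\ff\hh$, $\sw\hh$ or $\ff\sw$. We regard it as the interval from $x$ to $y$. Give the cells independent exponential weights with rates $1$, $\alpha$ and $\beta$ respectively. A \emph{chain} is a set of nested cells, and its weight is the sum of their weights. For $0\le k\le M$, a chain is \emph{$k$-admissible} if it uses cells $(\ff,\sw_i)$ only for $i\le k$ and cells $(\sw_i,\hh)$ only for $i>k$. Set
\begin{equation}
L_k=\text{largest weight of a $k$-admissible chain}.
\end{equation}
Thus $L_k$ is an ordinary last passage time, in which $\sw_1,\dots,\sw_k$ act as holes and $\sw_{k+1},\dots,\sw_M$ act as particles. All the $L_k$ are built from the same weights.

\begin{thm}\label{ThmMinMax}
Let $\alpha,\beta>0$ and let $w$ be any word that starts with $\ff$ and ends with $\hh$. Almost surely $k\mapsto L_k$ has a unique minimizer $\kappa$, and
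\begin{equation}\label{eqMinMax}
(G,K)\overset{d}{=}\Big(\min_{0\le k\le M}L_k,\ \kappa\Big).
\end{equation}
\end{thm}

For example, take $w=\ff^n\sw^M\hh^m$. Then $L_k$ is the passage time through an $n\times m$ rectangle of rate $1$ weights, preceded either by $k$ columns of rate $\beta$ or by $M-k$ rows of rate $\alpha$, whichever gives more.

We will see that $L_k$ first decreases and then increases in $k$. Consequently
\begin{equation}
\Pb(G\le t)=\sum_{k=0}^M\Pb(L_k\le t)-\sum_{j=1}^M\Pb\big(\max\{L_{j-1},L_j\}\le t\big).
\end{equation}
Each of these $2M+1$ terms is a one-point distribution of a one-species TASEP with particle and hole dependent rates, see Section~\ref{SubCuts}. The theorem concerns one pair of letters at a time, and we make no claim about the joint law for several pairs.

\subsubsection*{Macroscopic description}

From now on the whole system contains $M\geq1$ slow particles, at positions $X_1(t)<\dots<X_M(t)$. Away from them it is an ordinary TASEP. In the frame moving with speed $\alpha-\beta$, the current at density $\rho$ is $\rho(1-\rho)-(\alpha-\beta)\rho$. It takes the same value $\beta(1-\alpha)$ at $\rho=\beta$ and at $\rho=1-\alpha$. If $\alpha+\beta<1$, the slow particles can therefore sustain a downward jump of the density, from $1-\alpha$ behind them to $\beta$ in front~\cite{Mal96,CZ24}. For this they must be supplied with enough fast particles and holes. We express the supply by the condition
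\begin{equation}\label{eqH}
\liminf_{x\to\infty}\frac{\#\{\ff\text{ in }[-x,0]\}}{x}>\beta,\qquad
\liminf_{x\to\infty}\frac{\#\{\hh\text{ in }[0,x]\}}{x}>\alpha
\end{equation}
on the initial configuration. Two initial conditions will play a special role:
\begin{itemize}
\item[] \emph{half-flat}, as in~\cite{BFS09}: slow particles at $0,2,\dots,2M-2$, fast particles at $-2,-4,\dots$, and holes elsewhere;
\item[] \emph{step}: $\cdots\ff\ff\ff\,\sw^M\,\hh\hh\hh\cdots$.
\end{itemize}
For $\alpha+\beta<1$, the step initial condition satisfies \eqref{eqH}, and so does the half-flat one if $\beta<1/2$.

\subsubsection*{Process diagram}

Let $W_1,W_2,\dots$ be independent standard Brownian motions. For $i\le j$ set
\begin{equation}
\D_{i,j}(\tau)=\max_{0=\tau_{i-1}\le\tau_i\le\dots\le\tau_j=\tau}\ \sum_{l=i}^j\big(W_l(\tau_l)-W_l(\tau_{l-1})\big),
\qquad \lambda_j=\D_{1,j}.
\end{equation}
So $\lambda_1=W_1$, and $\lambda_j$ is $W_j$ reflected upwards off $\lambda_{j-1}$. For each $j$, the process $\lambda_j$ is distributed as the largest eigenvalue of a $j\times j$ Hermitian Brownian motion~\cite{OY02,War07}. At a fixed time, $(\lambda_1,\dots,\lambda_M)$ is distributed as the largest eigenvalues of the nested minors of a GUE matrix~\cite{Bar01}.

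\vspace{0.5em}
\noindent\emph{(1) Jam regime.} Let $(\lambda_j')$ be an independent copy of $(\lambda_j)$.

\begin{thm}\label{ThmJam}
Let $\alpha+\beta<1$, and take any deterministic initial configuration satisfying \eqref{eqH}. Then, jointly for $1\le j\le M$ and in the sense of finite-dimensional distributions in $\tau\ge0$,
\begin{equation}\label{eqJam}
\lim_{T\to\infty}\frac{X_j(\tau T)-(\alpha-\beta)\tau T}{\sqrt T}
=c_\beta\,\lambda_j(\tau)-c_\alpha\,\lambda'_{M+1-j}(\tau),
\end{equation}
where
\begin{equation}
c_\alpha^2=\frac{\alpha(1-\alpha)}{1-\alpha-\beta},\qquad c_\beta^2=\frac{\beta(1-\beta)}{1-\alpha-\beta}.
\end{equation}
\end{thm}

The limit does not depend on the initial configuration. By conditioning, the theorem therefore extends to random initial conditions that satisfy \eqref{eqH} almost surely. For $M=1$, the diffusion coefficient $c_\alpha^2+c_\beta^2$ is the one obtained on a ring by Bethe ansatz in~\cite{DE99}. As $\beta\to0$, the last slow particle follows Dyson's Brownian Motion, as in~\cite{BFS09}.

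The proof also describes the stretch between $\sw_j$ and $\sw_{j+1}$. On the scale $\sqrt T$ it has density $\beta$ up to a shock located at $c_\beta\lambda_j-c_\alpha\lambda'_{M-j}$, and density $1-\alpha$ after it (Lemma~\ref{LemRigid}).

\vspace{0.5em}
\noindent\emph{(2) Behind the slow particles.} Here overtaking has no effect. Suppose that there is a rightmost particle, and let $x_r(t)$ be the position of the $r$th particle from the right, whatever its type. We call $r$ its rank.

\begin{prop}\label{PropBehind}
Let $r$ be at least the initial rank of $\sw_1$. Compare the law of $(x_i(t'))_{i\ge r,\,t'\le t}$ with the corresponding law for $\beta=0$ and the same initial configuration. Their total variation distance is at most the probability that $\sw_1$ has rank larger than $r$ at time $t$.
\end{prop}

In the jam regime the rank of $\sw_1$ is $\beta(1-\alpha)t+o(t)$, see Lemma~\ref{LemRegular}. Hence, for the half-flat initial condition, the part $n/t>\beta(1-\alpha)$ of the process diagram of~\cite{BFS09} remains valid, including the shock and the transition processes.

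\vspace{0.5em}
\noindent\emph{(3) Fast overtaking.} For the half-flat initial condition with $\beta>1/2$, no jam forms. If $\alpha<1/2$, the slow particles nevertheless travel where the shock of~\cite{BFS09} would have been, and only one of the two families in \eqref{eqJam} remains.

\begin{prop}\label{PropGhost}
Let $\alpha<1/2<\beta$ and take the half-flat initial condition. Then, in distribution,
\begin{equation}
\lim_{t\to\infty}\frac{X_j(t)-(\alpha-\frac12)t}{\sqrt{Dt}}=-\lambda_{M+1-j}(1),\qquad D=\frac{\alpha(1-\alpha)}{1/2-\alpha}.
\end{equation}
\end{prop}

The constant $D$ is the diffusion coefficient of the shock found in~\cite{BFS09}.

\vspace{0.5em}
\noindent\emph{(4) Rarefaction fan.} For $\alpha+\beta>1$ and the step initial condition, the speeds are random.

\begin{prop}\label{PropFan}
Let $\alpha+\beta>1$ and take the step initial condition. For $\max\{1-2\beta,-1\}<\xi<\min\{2\alpha-1,1\}$,
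\begin{equation}
\lim_{t\to\infty}\Pb(X_j(t)\le\xi t)=\sum_{k=j}^M\binom Mk p^k(1-p)^{M-k},\qquad p=\frac{\xi-1+2\beta}{2(\alpha+\beta-1)}.
\end{equation}
\end{prop}

If $\alpha,\beta\le1$, this is the law of the $j$th smallest of $M$ independent uniform variables on $[1-2\beta,2\alpha-1]$. For $M=1$ the result is due to Ferrari and Kipnis~\cite{FK95} when $\alpha=\beta=1$, and to Cantini and Zahra~\cite{CZ24} for a range of rates. The latter conjectured that the speed is uniform inside the fan also when $\alpha>1$ or $\beta>1$. Proposition~\ref{PropFan} confirms this for the limit in distribution.

The boundaries between these regimes, such as the line $\alpha+\beta=1$, are covered by Theorem~\ref{ThmMinMax}, but we do not analyze their asymptotics.

\section{Last passage structure and the min--max formula}\label{SectLPP}

We will show that the right side of \eqref{eqMinMax} solves the backward equation of the dynamics \eqref{eqRates}.

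\subsection{Binary words}

A \emph{binary word} is a finite sequence of letters called rows and columns. A row $x$ has a parameter $a_x$ and a column $y$ has a parameter $b_y$. The cells are the pairs $(x,y)$ of a row and a column to its right. We assume $a_x>b_y$ for each cell, and give it an independent exponential weight of rate $a_x-b_y$. Chains are again sets of nested cells. Let $L$ be the largest weight of a chain, with $L=0$ if there is no cell. The cells form a skew Young diagram, and $L$ is the usual last passage time through it.

A cell made of two adjacent letters is a \emph{corner}, and we identify it with the bond between them. A maximal chain (under inclusion) starts at a corner. At each step it moves either its left end to the next row or its right end to the next column, until it reaches the leftmost row and the rightmost column. Let $L^e$ be the largest weight of a maximal chain starting at the bond $e$, with $L^e=-\infty$ if $e$ is not a corner. Almost surely, distinct chains have distinct weights.

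The next lemma is known~\cite{Web79,BEMSS}. We include a short proof, based on the involution of Lascoux and Sch\"utzenberger~\cite{LS81}.

\begin{lem}\label{LemSwap}
Exchange the parameters of two rows that are adjacent letters. This does not change the joint law of the last passage times from the corners to the cells of the leftmost row. In particular it does not change the law of $(L^e)_e$. The same holds for two adjacent columns, with the rightmost column in place of the leftmost row.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemSwap}]
The two rows have the same columns, say with parameters $b_1,\dots,b_N$. Let $\xi_i$ be the weights of the right row and $\eta_i$ those of the left row, with rates $a-b_i$ and $a'-b_i$. No corner lies in the left row. So the passage times in question depend on these weights only through
\[
\Lambda(i,j)=\max_{i\le l\le j}(\xi_i+\dots+\xi_l+\eta_l+\dots+\eta_j),\qquad i\le j .
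\]
It suffices to show that the law of $\Lambda$ is symmetric in $a,a'$.

Suppose first that the weights are nonnegative integers. For $i=1,\dots,N$ in turn, write $\xi_i$ closing brackets followed by $\eta_i$ opening brackets, and match the brackets as usual. The number of matched pairs contained in columns $i,\dots,j$ is
\[
\min_{i\le l\le j}(\eta_i+\dots+\eta_{l-1}+\xi_{l+1}+\dots+\xi_j)=\sum_{l=i}^j(\xi_l+\eta_l)-\Lambda(i,j).
\]
The unmatched brackets consist of $p$ closing ones followed by $q$ opening ones. Replace them by $q$ closing ones followed by $p$ opening ones. The matched pairs do not change. Each column still consists of closing brackets followed by opening ones, because its unmatched brackets are in its middle. We obtain an involution that fixes $\Lambda$ and all sums $\xi_i+\eta_i$, and exchanges $\sum\xi_i$ with $\sum\eta_i$.

For geometric weights, the probability of an array is proportional to
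\[
\exp\Big(-\varepsilon\Big[a\sum\xi_i+a'\sum\eta_i-\sum b_i(\xi_i+\eta_i)\Big]\Big),
\]
with a normalization that is symmetric in $a,a'$. So the law of $\Lambda$ is symmetric. Multiply the weights by $\varepsilon$ and let $\varepsilon\to0$. The statement for columns follows by reflection.
\end{proof}

For a corner $e$, denote its rate by $r_e$. Write $Y|_e$ for a function $Y$ of the weights evaluated with the weight of $e$ set to zero. Note that $L|_e$ is the last passage time of the word in which the two letters of $e$ have been exchanged.

\begin{lem}\label{LemStep}
Consider a binary word with at least one cell. Let $Y=(L^e)_e$, and let $f$ be bounded and measurable, with $t\mapsto f(t+Y)$ continuous. Here $t$ is added to every component. Then
\begin{equation}\label{eqStep}
\frac{d}{dt}\E f(t+Y)+\sum_{e}r_e\big(\E f(t+Y|_e)-\E f(t+Y)\big)=0,
\end{equation}
where the sum is over corners and we assume the same continuity for each $Y|_e$. Moreover, for $\varphi\in C^1_b$,
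\begin{equation}\label{eqGrad}
r_e\big(\E\varphi(L|_e)-\E\varphi(L)\big)=-\E\big[\varphi'(L);\ \text{the optimal chain starts at }e\big].
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemStep}]
Every maximal chain contains exactly one corner. Subtract the smallest corner weight from all corner weights, and use the lack of memory. With $r=\sum_er_e$ this gives
\[
\E f(t+Y)=\sum_e\int_0^\infty r_e\,{\rm e}^{-r\theta}\,\E f(t+\theta+Y|_e)\,d\theta ,
\]
which implies \eqref{eqStep}. Formula \eqref{eqGrad} is an integration by parts in the weight of $e$.
\end{proof}

\subsection{Comparison of neighboring cuts}\label{SubCuts}

Let $w$ be a word in $\ff,\sw,\hh$. Define a binary word $w^k$ by the following rules:
\begin{center}
\begin{tabular}{ll}
$\ff$ is a row with $a=1$, & $\sw_{k+1},\dots,\sw_M$ are rows with $a=\alpha$,\\
$\hh$ is a column with $b=0$, & $\sw_1,\dots,\sw_k$ are columns with $b=1-\beta$.
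\end{tabular}
\end{center}
No cell consists of two slow particles, and all cells have the rates \eqref{eqRates}. The chains of $w^k$ are the $k$-admissible chains, so its last passage time is $L_k$.

For $1\le j\le M$, define $w^{j-1/2}$ like $w^j$, except that $\sw_j$ is replaced by two letters: a column $\mathsf C$ with $b=1-\beta$, followed by a row $\mathsf R$ with $a=\alpha$. Its cells are those of $w^{j-1}$ together with those of $w^j$. A maximal chain that starts to the left of the bond $\mathsf{CR}$ meets $\mathsf C$ and avoids $\mathsf R$. One that starts to the right meets $\mathsf R$ and avoids $\mathsf C$. Set
\begin{equation}\label{eqPQ}
P_j=\max_{e\text{ left of }\mathsf{CR}}L^e,\qquad Q_j=\max_{e\text{ right of }\mathsf{CR}}L^e .
\end{equation}
Equivalently, $P_j$ is the largest weight of a chain of $w^{j-1/2}$ that meets $\mathsf C$, and $Q_j$ that of a chain that meets $\mathsf R$. Empty maxima are $-\infty$.

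\begin{lem}\label{LemUnimodal}
Assume that every $w^{j-1/2}$ has a cell. Almost surely, for each $j$,
\[
\text{either}\quad L_{j-1}<L_j=P_j\ \text{ and }\ P_j>Q_j,\qquad\text{or}\quad L_j<L_{j-1}=Q_j\ \text{ and }\ P_j<Q_j .
\]
Moreover $P_j$ is nondecreasing and $Q_j$ is nonincreasing in $j$. In particular the minimizer $\kappa$ is unique, and
\begin{equation}\label{eqKappa}
\kappa\ge j\iff P_j<Q_j .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemUnimodal}]
Almost surely $P_j\ne Q_j$. Suppose $P_j>Q_j$. The optimal chain of $w^{j-1/2}$ then meets $\mathsf C$ and avoids $\mathsf R$. So it is $j$-admissible and not $(j-1)$-admissible. Since all $j$-admissible and all $(j-1)$-admissible chains are chains of $w^{j-1/2}$, we get $L_{j-1}<L_j=P_j$. The other case is symmetric.

A chain counted in $P_j$ is also a chain of $w^{j+1/2}$. It contains a cell to the left of $\sw_{j+1}$, so any maximal extension of it is counted in $P_{j+1}$. Hence $P_j\le P_{j+1}$, and similarly $Q_j\ge Q_{j+1}$. Thus $L_k$ decreases strictly up to some index and increases strictly afterwards.
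\end{proof}

\subsection{The backward equation}

Let $\mathcal G$ be the generator of \eqref{eqRates} acting on finite words. For $\varphi\in C^1_b$ define
\begin{equation}
\begin{aligned}
U_k(t,w)&=\E\,\varphi(t+L_k),\\
V_j^+(t,w)&=\E[\varphi(t+P_j);\,P_j>Q_j],\qquad V_j^-(t,w)=\E[\varphi(t+Q_j);\,Q_j>P_j].
\end{aligned}
\end{equation}

\begin{lem}\label{LemHarmonic}
The functions $U_k$ and $V_j^\pm$ are annihilated by $\partial_t+\mathcal G$ at every word in which some $\ff$ is to the left of some $\hh$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemHarmonic}]
Consider $U_k$ first. A transition of $w$ either exchanges the two letters of a corner $e$ of $w^k$, at rate $r_e$, or exchanges two adjacent rows or two adjacent columns. Transitions of the first kind turn $L_k$ into $L_k|_e$, and every corner occurs. Transitions of the second kind do not change $U_k$, by Lemma~\ref{LemSwap}. So \eqref{eqStep} is the claim.

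Now consider $V_j^\pm$, and apply \eqref{eqStep} to $w^{j-1/2}$. We must identify the effect of each transition $w\to w'$. There are four cases.

\emph{(a) $\sw_j$ is not involved, and the two letters form a corner $e$.} The cell $e$ lies neither in $\mathsf C$ nor in $\mathsf R$. By the second description of $P_j$ and $Q_j$, their values for $w'$ are $P_j|_e$ and $Q_j|_e$.

\emph{(b) $\sw_j$ is not involved, and the two letters are both rows or both columns.} By \eqref{eqPQ} and Lemma~\ref{LemSwap}, the law of $(P_j,Q_j)$ does not change.

\emph{(c) $\ff\sw_j\to\sw_j\ff$.} In $w^{j-1/2}$ this is the move $\ff\mathsf{CR}\to\mathsf{CR}\ff$. Its rate is $\beta=r_e$, where $e$ is the corner $(\ff,\mathsf C)$. We perform it in two steps,
\[
\ff\,\mathsf C\,\mathsf R\ \longrightarrow\ \mathsf C\,\ff\,\mathsf R\ \longrightarrow\ \mathsf C\,\mathsf R\,\ff .
\]
In the middle word, let $P'$ and $Q'$ be the maxima of the passage times from the corners to the left and to the right of the bond following $\mathsf C$. Clearly $Q'=Q_j=Q_j|_e$ and $P'\le P_j|_e$.

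Strict inequality $P'<P_j|_e$ can only be caused by a chain that meets $\mathsf C$ in the single cell $e$. Deleting $e$ from such a chain leaves a chain of the middle word that meets neither $\mathsf C$ nor $\mathsf R$. The middle word has a cell, and each of its maximal chains meets $\mathsf C$ or $\mathsf R$. So the remaining chain is not maximal, and its weight is less than $\max\{P',Q'\}$. Therefore either $P_j|_e=P'$, or $P'<P_j|_e<Q'$. In both cases the pairs $(P_j|_e,Q_j|_e)$ and $(P',Q')$ have the same maximum, attained in the same component.

The second step exchanges two adjacent rows. By Lemma~\ref{LemSwap}, $(P',Q')$ has the law of $(P_j,Q_j)$ for $w'$. Hence $V_j^\pm(t,w')$ is exactly the term of \eqref{eqStep} that belongs to $e$.

\emph{(d) $\sw_j\hh\to\hh\sw_j$.} This is the mirror image of (c), with the corner $(\mathsf R,\hh)$.

Every corner of $w^{j-1/2}$ occurs exactly once in (a), (c) and (d). So \eqref{eqStep} gives $(\partial_t+\mathcal G)V_j^\pm=0$.
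\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMinMax}]
We may run the dynamics on the finite word $w$ alone. Call $w_t$ the word at time $t$. Before time $G$, the first letter of $w$ is to the left of the last one, so Lemmas~\ref{LemUnimodal} and~\ref{LemHarmonic} apply to $w_t$. At time $G$ the word has the form
\[
w_G=(\text{holes and }\sw_1,\dots,\sw_K)\ \hh\,\ff\ (\text{fast particles and }\sw_{K+1},\dots,\sw_M).
\]
Lemma~\ref{LemUnimodal} applies to this word too. It has $L_K=0$, and hence $\kappa=K$.

With the convention $V_0^+=V^-_{M+1}=0$, Lemma~\ref{LemUnimodal} gives, for all these words,
\[
U_k^*:=U_k-V_k^+-V_{k+1}^-=\E[\varphi(t+L_k);\,\kappa=k].
\]
By Lemma~\ref{LemHarmonic}, $U_k^*(t\wedge G,w_{t\wedge G})$ is a bounded martingale. The time $G$ is finite, and the terminal value is $\varphi(G)\mathbf 1_{\{K=k\}}$. Thus
\[
\E[\varphi(G);\,K=k]=U_k^*(0,w)=\E[\varphi(L_k);\,\kappa=k].\qedhere
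\]
\end{proof}

\section{Jam regime}\label{SectJam}

In this section we prove Theorem~\ref{ThmJam}. By rescaling $T$, it is enough to consider times in $[0,T]$. The constants $c,C$ depend only on $\alpha,\beta,M$ and the initial configuration. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability smaller than any power of $1/T$ for large $T$. The exponents below are not optimized.

\subsection{Coordinates}\label{SubCoord}

Label the fast particles by consecutive integers increasing to the left, and the holes by consecutive integers increasing to the right. At time $0$, the first fast particle to the left of $\sw_1$ and the first hole to its right have label $1$. To a bond we assign the point $y=(n,m)$ such that the nearest fast particle on its left has label $n+1$ and the nearest hole on its right has label $m+1$. Going to the right, $n$ decreases across fast particles and $m$ increases across holes. So the points at time $t$ form a monotone lattice path $\Gamma_t$, and the position of a bond is $m-n+\Or(1)$. The particle $\sw_j$ sits at a point $z_j(t)=(F_j(t),H_j(t))$ of $\Gamma_t$.

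For $z=(n,m)$, let $G(z)$ and $K(z)$ be the variables of Theorem~\ref{ThmMinMax} for fast particle $n$ and hole $m$. For $t<G(z)$, let $w_t[z]$ be the word from the one to the other. The function $G$ is nondecreasing in both coordinates. For points with sufficiently large coordinates,
\begin{gather}
y\in\Gamma_t\ \Longrightarrow\ G(y)\le t<G(y+(1,1)),\label{eqF1}\\
K(n,m)\ge j\iff F_j\text{ reaches }n\text{ before }H_j\text{ reaches }m.\label{eqF2}
\end{gather}
The second inequality in \eqref{eqF1} holds for all $y\in\Gamma_t$.

For $0<u<1$ define
\begin{equation}
\ell_u(n,m)=\frac nu+\frac m{1-u},\qquad \theta_u=\frac{u^2}{(1-u)^2},\qquad v=\big(\beta(1-\alpha),\,\alpha(1-\beta)\big).
\end{equation}
Then $\ell_\beta(v)=\ell_{1-\alpha}(v)=1$. By convexity, $\ell_u(v)<1$ for $\beta<u<1-\alpha$. The relevant variables are
\begin{equation}
A(y,t)=t-\ell_\beta(y),\qquad B(y,t)=t-\ell_{1-\alpha}(y),
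\end{equation}
and their values $A_j(t),B_j(t)$ at $y=z_j(t)$. Solving for $H_j-F_j$ gives
\begin{equation}\label{eqXAB}
X_j(t)-(\alpha-\beta)t=\frac{\beta(1-\beta)A_j(t)-\alpha(1-\alpha)B_j(t)}{1-\alpha-\beta}+\Or(1).
\end{equation}
Set $\sigma_A=1/c_\beta$, $\sigma_B=1/c_\alpha$ and
\begin{equation}
\sa_j^T(\tau)=\frac{A_j(\tau T)}{\sigma_A\sqrt T},\qquad \sbb_j^T(\tau)=\frac{B_j(\tau T)}{\sigma_B\sqrt T}.
\end{equation}
By \eqref{eqXAB}, we have to show that $(\sa_j^T,\sbb_j^T)_j$ converges to $(\lambda_j,\lambda'_{M+1-j})_j$.

Reflecting space while exchanging $\ff\leftrightarrow\hh$ and $\alpha\leftrightarrow\beta$ preserves the model. It exchanges $A$ with $B$ and $P$ with $Q$, and reverses the order of the slow particles. We will often prove only one of two mirror statements.

By \eqref{eqH}, we can fix $u_-,u_+\in(\beta,1-\alpha)$ such that, on $\Gamma_0$,
\begin{equation}\label{eqInit}
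\ell_{u_-}\ge-C\ \text{ to the left of }\sw_M,\qquad \ell_{u_+}\ge-C\ \text{ to the right of }\sw_1 .
\end{equation}
From now on we only consider points with both coordinates at most $T$. By \eqref{eqH}, such points of $\Gamma_t$ lie in a box of size $CT$. Let
\begin{equation}
\hat A_j(t)=\max_{y\text{ left of }\sw_j}A(y,t),\qquad \hat B_j(t)=\max_{y\text{ right of }\sw_j}B(y,t),
\end{equation}
where $y$ runs over $\Gamma_t$. So $\hat A_j$ increases and $\hat B_j$ decreases with $j$. Put $\hat A_0=\hat B_{M+1}=P_0=Q_{M+1}=-\infty$.

\begin{defin}
The configuration at time $t$ is \emph{regular} if
\begin{itemize}
\item[\rm(R1)] $|z_j(t)-tv|\le T^{0.55}$ for all $j$;
\item[\rm(R2)] $\ell_{u_-}(y-tv)\ge-T^{0.56}$ for $y\in\Gamma_t$ to the left of $\sw_M$, and $\ell_{u_+}(y-tv)\ge-T^{0.56}$ for $y\in\Gamma_t$ to the right of $\sw_1$.
\end{itemize}
\end{defin}

For $y$ to the left of $\sw_M$, the vector $y-z_M(t)$ lies in the quadrant $\{n\ge0\ge m\}$. On this quadrant $\ell_\beta-\ell_{u_-}\ge c|\cdot|$. So a regular configuration satisfies
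\begin{equation}\label{eqDecay}
A(y,t)\le CT^{0.56}-c|y-tv|\qquad\text{for }y\in\Gamma_t\text{ to the left of }\sw_M .
\end{equation}
In particular, $\hat A_j(t)=\Or(T^{0.56})$, and it is attained within distance $CT^{0.56}$ of $tv$.

\subsection{Asymptotics of the passage times}

Let $L(p,q)$ be the last passage time through $p$ rows and $q$ columns of rate $1$ weights, and let $\gamma(p,q)=(\sqrt p+\sqrt q)^2$. For $p/q$ in a compact subset of $(0,\infty)$ and $0<x\le p^{2/3}$, one has
\begin{equation}\label{eqLR}
\Pb\big(|L(p,q)-\gamma(p,q)|\ge xp^{1/3}\big)\le C{\rm e}^{-cx}.
\end{equation}
This follows from the identity of $L(p,q)$ with a largest Wishart eigenvalue~\cite{Joh00} and from~\cite[Theorem 2]{LR10}.

The difference $\ell_u-\gamma$ is comparable to $(p-\theta_uq)^2/(p+q)$. Hence, for fixed $u$, w.o.p.\ all rectangles in a box of size $CT$ satisfy
\begin{equation}\label{eqBulk}
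\begin{aligned}
L(p,q)&\le\ell_u(p,q)-c\,\frac{(p-\theta_uq)^2}{p+q}+T^{0.35},\\
L(p,q)&\ge\ell_u(p,q)-T^{0.35}\qquad\text{if }|p-\theta_uq|\le C.
\end{aligned}
\end{equation}
For very thin rectangles, first enlarge the short side to a small fixed fraction of the long one. For $p+q\le T^{0.33}$, use that w.o.p.\ all weights are at most $T^{0.01}$.

Let $S_l$ be the random walk whose $n$th increment is the weight of the cell formed by fast particle $n$ and $\sw_l$, minus $1/\beta$. Missing cells are replaced by independent variables. Then, w.o.p., in the same box,
\begin{equation}\label{eqWalk}
|S_l(n')-S_l(n)|\le CT^{0.01}|n'-n|^{1/2}.
\end{equation}
Given times $r<t$, put $n_0=\lfloor rv_1\rfloor$ and $n_1=n_0+\lfloor\beta^2\sigma_A^2(t-r)\rfloor$, and define
\begin{equation}
D_{i,j}=\max_{n_0=k_{i-1}\le k_i\le\dots\le k_j=n_1}\ \sum_{l=i}^j\big(S_l(k_l)-S_l(k_{l-1})\big).
\end{equation}
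This is nonincreasing in $i$. If $(t-r)/T\to\delta$, Donsker's theorem gives $D_{i,j}/(\sigma_A\sqrt T)\to\D_{i,j}(\delta)$ in distribution, jointly in $i$. Let $D'_{i,j}$, $i\ge j$, be the mirror quantities for the rows $\sw_i,\dots,\sw_j$.

\begin{lem}\label{LemPassage}
Let $0\le r\le t-T^{0.7}$, $t\le T$ and $|z-tv|\le T^{0.6}$. Fix a regular configuration at time $r$. Then, w.o.p., the passage times of the word $w_r[z]$ satisfy
\begin{align}
r+P_j&=\ell_\beta(z)+\max_{i\le j}\big(\hat A_i(r)+D_{i,j}\big)+\Or(T^{0.42}),\label{eqP}\\
r+Q_j&=\ell_{1-\alpha}(z)+\max_{i\ge j}\big(\hat B_i(r)+D'_{i,j}\big)+\Or(T^{0.42}),\label{eqQ}\\
L_k&=\max\{P_k,Q_{k+1}\}.\label{eqL}
\end{align}
The optimal chain for $P_j$ starts at a point $y$ with
\begin{equation}\label{eqStart}
A(y,r)\ge\hat A_j(r)-(D_{1,j}-D_{j,j})-\Or(T^{0.42}).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemPassage}]
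By (R1), the word contains all slow particles. Consider a bond $y$ to the left of $\sw_j$, and let $\sw_i$ be the first slow particle to its right. A chain from $y$ crosses the rectangle between $y$ and $z$, into which the slow columns $\sw_i,\dots,\sw_j$ have been inserted. It runs along column $\sw_l$ from some row $k_l'$ to some row $k_l$. Before, between and after these runs it crosses rectangles of rate $1$ weights. Denote their dimensions generically by $p\times q$, and write $\theta=\theta_\beta$. By \eqref{eqBulk}, $r$ plus the weight of the chain is at most
\begin{equation}\label{eqUpper}
\ell_\beta(z)+A(y,r)+\sum_{l=i}^j\big(S_l(k_l)-S_l(k'_l)\big)-c\sum\frac{(p-\theta q)^2}{p+q}+CT^{0.35}.
\end{equation}
We will also use the identity $v_1-\theta v_2=\beta^2\sigma_A^2$.

\emph{Lower bound.} Let $|y-rv|\le CT^{0.56}$. Choose all the rectangles with $p=\theta q+\Or(1)$. All but the last have size $\Or(T^{0.56})$. By the identity above, the number of rows left for the slow columns is $n_1-n_0+\Or(T^{0.6})$, which is positive. So we can choose $k_l'$ and $k_l$ within $\Or(T^{0.6})$ of the indices $k_{l-1}$ and $k_l$ that realize $D_{i,j}$. By \eqref{eqBulk} and \eqref{eqWalk},
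\[
r+P_j\ge\ell_\beta(z)+A(y,r)+D_{i,j}-\Or(T^{0.42}).
\]
Maximize over $y$. Since $D_{i,j}$ is nonincreasing in $i$, this gives the lower bound in \eqref{eqP}.

\emph{Upper bound.} By \eqref{eqWalk}, the random walk terms are $\Or(T^{0.51})$. Comparing \eqref{eqUpper} with the lower bound, the optimal chain must have $A(y,r)\ge\hat A_j(r)-CT^{0.51}$, and each penalty term must be $\Or(T^{0.51})$. So $|y-rv|\le CT^{0.56}$ by \eqref{eqDecay}, and $|p-\theta q|\le T^{0.8}$ for each rectangle. It follows that, up to errors $\Or(T^{0.8})$, we have $k_i'=n_0$, $k'_{l+1}=k_l$ and $k_j=n_1$. By \eqref{eqWalk}, the random walk terms add up to at most $D_{i,j}+\Or(T^{0.41})$. This proves \eqref{eqP} and \eqref{eqStart}. Formula \eqref{eqQ} is the mirror statement.

Finally, a maximal $k$-admissible chain that is counted neither in $P_k$ nor in $Q_{k+1}$ starts between $\sw_k$ and $\sw_{k+1}$ and uses only rate $1$ weights. Take $u=u_-$ or $u=u_+$, so that (R2) applies to its starting point $y$. Its weight is at most
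\[
\ell_u(z-y)+T^{0.35}\le(t-r)\ell_u(v)+CT^{0.6}\le t-r-cT^{0.7}.
\]
On the other hand, $\max\{P_k,Q_{k+1}\}\ge t-r-CT^{0.6}$. This proves \eqref{eqL}.
\end{proof}

\subsection{The configuration around the slow particles}

\begin{lem}\label{LemRegular}
The initial configuration is regular for large $T$, and $\hat A_j(0),\hat B_j(0)=\Or(1)$. For each $t\in[T^{0.7},T]$, the configuration at time $t$ is regular w.o.p., uniformly in $t$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemRegular}]
The statements at time $0$ follow from \eqref{eqInit}. Apply Theorem~\ref{ThmMinMax}, Lemma~\ref{LemPassage} with $r=0$, and \eqref{eqKappa}, and take a union bound over $z$. We find that w.o.p., for all $|z-tv|\le T^{0.6}$,
\[
G(z)=\min\{\ell_\beta(z),\ell_{1-\alpha}(z)\}+\Or(T^{0.51}),\qquad
K(z)=\begin{cases}0&\text{if }(\ell_\beta-\ell_{1-\alpha})(z)\ge T^{0.52},\\ M&\text{if }(\ell_\beta-\ell_{1-\alpha})(z)\le-T^{0.52}.\end{cases}
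\]
Let $z^\pm=(n^\pm,m^\pm)=(t\pm T^{0.53})v$, rounded to integers. Then $G(z^-)\le t<G(z^+)$.

Suppose $F_j(t)\ge n^++T^{0.53}$. Since $K(n^++T^{0.53},m^+)=0$, \eqref{eqF2} gives $H_j(t)\ge m^+$. By \eqref{eqF1} this contradicts $G(z^+)>t$. Suppose $F_j(t)<n^--T^{0.53}$. Since $K(n^--T^{0.53},m^-)=M$, we get $H_j(t)<m^-$, which contradicts $G(z^-)\le t$. Together with the mirror statements, this proves (R1).

For (R2), use $\min_kL_k\le L_0$ for the word $w_0[z]$. A $0$-admissible chain starting at $y_0$ to the left of $\sw_1$ has weight at most $\ell_{u_-}(z-y_0)+T^{0.35}$. One starting to the right of $\sw_1$ has weight at most $\ell_{1-\alpha}(z-y_0)+CT^{0.51}$, and there $\ell_{1-\alpha}(y_0)\ge\ell_{u_+}(y_0)$. By \eqref{eqInit} and Theorem~\ref{ThmMinMax}, w.o.p.
\[
G(z)\le\max\{\ell_{u_-}(z),\ell_{1-\alpha}(z)\}+CT^{0.51}
\]
for all $z$ in our box with $G(z)>0$.

Now let $y\in\Gamma_t$ be to the left of $\sw_M$. By \eqref{eqF1} and $\ell_{u_-}(v)\le\ell_{1-\alpha}(v)=1$, at least one of $\ell_{u_-}(y-tv)$ and $\ell_{1-\alpha}(y-tv)$ is at least $-CT^{0.51}$. We have $\ell_{u_-}\ge\ell_{1-\alpha}$ on the quadrant containing $y-z_M(t)$. So (R1) gives $\ell_{u_-}(y-tv)\ge-CT^{0.55}$ in both cases. The other half of (R2) is the mirror statement.
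\end{proof}

The next lemma says that $\Gamma_t$ is determined near $tv$ by the $2M$ numbers $A_j(t),B_j(t)$. Put $A_0=B_{M+1}=-\infty$.

\begin{lem}\label{LemRigid}
Let $2T^{0.7}\le t\le T$ and $t'=t-T^{0.7}$. Then w.o.p., up to errors $\Or(T^{0.42})$,
\begin{equation}\label{eqRigid1}
A_j(t)=\hat A_j(t)=\hat A_j(t'),\qquad B_j(t)=\hat B_j(t)=\hat B_j(t').
\end{equation}
Moreover, every $y\in\Gamma_t$ with $|y-tv|\le T^{0.59}$ satisfies
\begin{equation}\label{eqRigid2}
\min_{0\le k\le M}\max\{A_k(t)-A(y,t),\ B_{k+1}(t)-B(y,t)\}=\Or(T^{0.42}).
\end{equation}
\end{lem}

In the coordinates $(A,B)$, \eqref{eqRigid2} describes a staircase. Its corners $(A_j,B_j)$ are the slow particles and its corners $(A_j,B_{j+1})$ are shocks. The density is $\beta$ where $A$ is constant and $1-\alpha$ where $B$ is constant.

\begin{proof}[Proof of Lemma~\ref{LemRigid}]
The configurations at times $t'$ and $t$ are regular w.o.p. Restart the process at time $t'$, and apply Theorem~\ref{ThmMinMax} and Lemma~\ref{LemPassage} with $r=t'$. Now $D_{i,j},D'_{i,j}=\Or(T^{0.36})$. Write $\varepsilon=T^{0.42}$ and
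\[
p_k(z)=\hat A_k(t')-A(z,t),\qquad q_k(z)=\hat B_k(t')-B(z,t).
\]
By a union bound, w.o.p.\ all $z$ with $|z-tv|\le T^{0.6}$ satisfy
\[
G(z)-t=\Phi(z)+\Or(\varepsilon),\qquad \Phi(z)=\min_k\max\{p_k(z),q_{k+1}(z)\}.
\]
In addition, $K(z)\ge j$ implies $p_j(z)\le q_j(z)+\Or(\varepsilon)$, and $K(z)<j$ implies $p_j(z)\ge q_j(z)-\Or(\varepsilon)$. By \eqref{eqF1}, $\Phi=\Or(\varepsilon)$ on the part of $\Gamma_t$ within distance $T^{0.59}$ of $tv$.

Let $z=z_j(t)=(n,m)$. By \eqref{eqF2}, $K(n+1,m)<j\le K(n,m+1)$. Hence $p_j(z)=q_j(z)+\Or(\varepsilon)$. As $p_k$ increases and $q_k$ decreases in $k$, it follows that $\Phi(z)=p_j(z)+\Or(\varepsilon)$. So $p_j(z)$ and $q_j(z)$ are both $\Or(\varepsilon)$. This means that $A_j(t)=\hat A_j(t')+\Or(\varepsilon)$ and $B_j(t)=\hat B_j(t')+\Or(\varepsilon)$, and it gives \eqref{eqRigid2}.

Finally, let $y$ be the point at which $\hat A_j(t)$ is attained. It lies within $CT^{0.56}$ of $tv$, to the left of $\sw_j$. The function $A-B$ increases along $\Gamma_t$ from left to right, so
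\[
q_{j+1}(y)\le q_j(y)\le p_j(y)+\Or(\varepsilon).
\]
Therefore $p_j(y)\ge\Phi(y)-\Or(\varepsilon)\ge-\Or(\varepsilon)$. This says that $\hat A_j(t)\le\hat A_j(t')+\Or(\varepsilon)$. Since $\hat A_j(t)\ge A_j(t)$, we obtain \eqref{eqRigid1}.
\end{proof}

\subsection{Identification of the limit}

Let $(\F_t)$ be the filtration of the particle system. Let $\gap^T(\tau)$ be the smallest of the differences $\sa^T_{j+1}(\tau)-\sa^T_j(\tau)$ and $\sbb^T_j(\tau)-\sbb^T_{j+1}(\tau)$. For $M=1$ set it equal to $\infty$.

\begin{lem}\label{LemCond}
Let $0\le\tau<\tau+\delta\le1$, and let $\varphi\in C_b^1$ with $|\varphi'|\le1$.
\begin{itemize}
\item[\rm(a)] As $T\to\infty$,
\[
\E\big[\varphi(\sa_j^T(\tau+\delta))\,\big|\,\F_{\tau T}\big]-\E\,\varphi\Big(\max_{i\le j}\big(x_i+\D_{i,j}(\delta)\big)\Big)\Big|_{x=\sa^T(\tau)}\longrightarrow0
\]
in probability. The same holds for $\sbb^T$, with the order of the indices reversed.
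\item[\rm(b)] Let $\tau,g>0$, and let $x,x'$ be two different ones among the $2M$ processes $\sa_j^T,\sbb_j^T$. Then
\[
\E\big|\Cov\big(\varphi(x(\tau+\delta)),\varphi(x'(\tau+\delta))\,\big|\,\F_{\tau T}\big)\big|\le C\delta\Big(\frac{\delta}{g^2}+\Pb(\gap^T(\tau)\le g)\Big)+o(1).
\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemCond}]
(a) Put $t=(\tau+\delta)T$ and $t'=t-T^{0.7}$. Choose $z$ with
\[
\ell_\beta(z)=t+\Or(1),\qquad \ell_{1-\alpha}(z)=t-T^{0.58}+\Or(1).
\]
For a regular configuration at a time $r\le t'$, Lemma~\ref{LemPassage} gives $L_j=P_j$ w.o.p. Define
\[
Z_r=\E\,\varphi\Big(\frac{r+L_j-t}{\sigma_A\sqrt T}\Big),\qquad \tau T\le r\le t',
\]
where the expectation is over the weights of the word $w_r[z]$.

Until a slow particle leaves $w_r[z]$, this word evolves by \eqref{eqRates}, except that holes drop out at its left end and fast particles at its right end. Those letters belong to no cell. So, by Lemma~\ref{LemHarmonic}, $Z$ is a bounded martingale when stopped at the first exit of a slow particle. At that last step we keep the slow particle in the word. By (R1) at time $t'$, w.o.p.\ no exit occurs before $t'$.

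By \eqref{eqP} and \eqref{eqRigid1}, w.o.p.\ $Z_{t'}=\varphi(\sa_j^T(\tau+\delta))+o(1)$. By the same formulas and Donsker's theorem, $Z_{\tau T}$ is w.o.p.\ within $o(1)$ of the second term in (a). For $\tau=0$, use $\hat A_i(0)=\Or(1)$ in place of \eqref{eqRigid1}. This proves (a). The martingale for $\sbb_j^T$ is the mirror image, built from $L_{j-1}$.

(b) Let $Z,Z'$ be the martingales that belong to $x,x'$, both stopped at the earlier of the two exit times. Up to $o(1)$, the conditional covariance equals the conditional expectation of the increment of $\langle Z,Z'\rangle$ over $[\tau T,t']$.

Let $\pi_e$ be the probability that the optimal chain in the definition of $Z_r$ starts at the bond $e$, and define $\pi'_e$ likewise. By \eqref{eqGrad} and Lemma~\ref{LemSwap}, an exchange at $e$ changes $Z$ by at most $C\pi_e/\sqrt T$. Hence, for any two disjoint sets of bonds $S,S'$,
\begin{equation}\label{eqBracket}
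\Big|\frac{d}{dr}\langle Z,Z'\rangle_r\Big|\le\frac CT\sum_e\pi_e\pi_e'\le\frac CT\big(\pi(S^c)+\pi'(S'^c)\big).
\end{equation}
The middle expression is always at most $C/T$.

Fix $\rho=r/T\in(\tau,\tau+\delta)$. To $\sa_j^T$ we associate the set of bonds $y$ to the left of $\sw_j$ with $A(y,r)\ge A_j(r)-g\sigma_A\sqrt T/4$. To $\sbb_j^T$ we associate the mirror set. Let $S,S'$ be the sets associated with $x,x'$. By \eqref{eqStart}, \eqref{eqRigid1} and Chebyshev's inequality, w.o.p.
\[
\pi(S^c)+\pi'(S'^c)\le C\delta/g^2+o(1).
\]

If $\gap^T(\rho)>g/2$, then w.o.p.\ the $2M$ sets are pairwise disjoint. Indeed, by \eqref{eqRigid1} the set of $\sa_j^T$ lies between $\sw_{j-1}$ and $\sw_j$, and the set of $\sbb_j^T$ lies between $\sw_j$ and $\sw_{j+1}$. So only the sets of $\sa^T_{k+1}$ and $\sbb^T_k$ could meet. A common point $y$ would have $A(y,r)>A_k(r)+cg\sqrt T$ and $B(y,r)>B_{k+1}(r)+cg\sqrt T$, contradicting \eqref{eqRigid2}.

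Finally, part (a) and Chebyshev's inequality give
\[
\Pb(\gap^T(\rho)\le g/2)\le\Pb(\gap^T(\tau)\le g)+C\delta/g^2+o(1).
\]
Take expectations in \eqref{eqBracket} and integrate over $\rho$, using dominated convergence for the $o(1)$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmJam}]
By Lemma~\ref{LemCond}(a) with $\tau=0$, the one-time laws are tight. Take a subsequence along which $(\sa^T,\sbb^T)$ converges on a countable dense set of times, containing $0$ and any prescribed times. Call the limit $(\sa,\sbb)$, and equip it with its natural filtration. By \eqref{eqRigid1}, $\sa_1\le\dots\le\sa_M$ and $\sbb_1\ge\dots\ge\sbb_M$. Both parts of Lemma~\ref{LemCond} pass to the limit, by testing against bounded continuous functions of the past.

Given the past at time $\tau$, the increment $\Delta\sa_j=\sa_j(\tau+\delta)-\sa_j(\tau)$ is therefore distributed as $\D_{j,j}(\delta)+Y$. Here $\D_{j,j}(\delta)$ is a centered Gaussian of variance $\delta$, we have $Y=0$ for $j=1$, and for $j\geq2$
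\begin{equation}\label{eqY}
0\le Y\le\Big(\D_{1,j}(\delta)-\D_{j,j}(\delta)-\big(\sa_j(\tau)-\sa_{j-1}(\tau)\big)\Big)^+ .
\end{equation}
In particular $\E|\Delta\sa_j|^4\le C\delta^2$. By Kolmogorov's criterion the limit extends to a continuous process, for which the same relations hold at all times. The moment bound also allows us to take $\varphi(x)=x$ in part (b). From \eqref{eqY}, the conditional second moment of $Y$ is always at most $C\delta$. It is at most $C_g\delta^4$ on the event $\sa_j(\tau)-\sa_{j-1}(\tau)>g$.

\emph{Step 1: reflection.} Since $Y\ge0$, $\sa_j$ is a continuous submartingale. Write $\sa_j=W_j+\Lambda_j$, with $W_j$ a continuous martingale and $\Lambda_j$ continuous and nondecreasing. On the event $\sa_j(\tau)-\sa_{j-1}(\tau)>g$, the conditional mean of $\Delta\Lambda_j$ is $\Or(\delta^2)$. Summing over a fine partition shows that $\Lambda_j$ increases only when $\sa_j=\sa_{j-1}$. Also $\Lambda_1=0$.

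\emph{Step 2: contacts are rare.} On the event $\sa_j(\tau)=\sa_{j-1}(\tau)$, the conditional mean of $\Delta\sa_j$ is at least $\E\D_{1,2}(\delta)=c\sqrt\delta$. Elsewhere it is nonnegative. On the other hand, $\E\sa_j(\tau)=\sqrt\tau\,\E\lambda_j(1)$, so $\E\Delta\sa_j=\Or(\delta)$ for $0<\tau<1$. Letting $\delta\to0$, and arguing in the same way for $\sbb$, we get $\Pb(\gap(\tau)=0)=0$ for all $0<\tau<1$.

\emph{Step 3: brackets.} Let $x,x'$ be any two of the $2M$ coordinates, possibly equal. Along partitions of mesh $\delta\to0$, the sum $\sum\Delta x\,\Delta x'$ converges in probability to $\langle x,x'\rangle$. By the fourth moment bound, we may replace each term by its conditional expectation given the past. By \eqref{eqY} and Lemma~\ref{LemCond}(b), this conditional expectation differs from $\delta\mathbf 1_{\{x=x'\}}$, in $L^1$, by at most
\[
C_g\delta^2+C\delta\,\Pb(\gap(\tau)\le g).
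\]
Sum over the partition, let $\delta\to0$, and then let $g\to0$ using Step 2. We obtain $\langle x,x'\rangle_\tau=\tau\mathbf 1_{\{x=x'\}}$.

By L\'evy's theorem, the martingale parts of the $2M$ coordinates are independent standard Brownian motions. By Step 1 and Skorokhod's lemma,
\[
\sa_j(\tau)=\max_{0\le\rho\le\tau}\big(\sa_{j-1}(\rho)+W_j(\tau)-W_j(\rho)\big),\qquad j\ge2 .
\]
So $\sa_j=\lambda_j$. In the same way $\sbb_j=\lambda'_{M+1-j}$, built from the other $M$ Brownian motions. The limit does not depend on the subsequence, and \eqref{eqXAB} gives \eqref{eqJam}.
\end{proof}

\section{The remaining regions}\label{SectOther}

\subsection{Behind the slow particles}

\begin{proof}[Proof of Proposition~\ref{PropBehind}]
Suppress all exchanges between the particles of ranks $r$ and $r+1$. This changes nothing until the rank of $\sw_1$ would exceed $r$. In the modified system, the particles behind $x_r$ are fast and are driven by $x_r$ and their own clocks. So it suffices to show that the trajectory $x_r$ has the same law as for $\beta=0$.

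Without overtaking, the jump times of $x_r$ are the last passage times to the cells of the leftmost row in the binary word whose rows are the first $r$ particles. By Lemma~\ref{LemSwap}, their law is unchanged if two adjacent particles among the first $r$ exchange their rates.

Now allow only the first $N$ overtakings. By the strong Markov property at the $N$th one, the law of $x_r$ is the same as when only $N-1$ are allowed. At most $rM$ overtakings can occur, so the claim follows by induction.
\end{proof}

\subsection{Fast overtaking}

In the last two proofs we use the coordinates of Section~\ref{SubCoord}, with $T=t$.

\begin{proof}[Proof of Proposition~\ref{PropGhost}]
Consider points $z=(n,m)$ within distance $t^{0.6}$ of $\frac t2(1-\alpha,\alpha)$. On $\Gamma_0$ we have $\ell_{1/2}\ge-C$, and $\ell_{1/2}=\Or(1)$ to the left of the slow particles.

Since $1/\beta<2$, \eqref{eqWalk} shows that w.o.p.\ every run of $k$ cells along a slow column has weight at most $2k+Ct^{0.02}$. By \eqref{eqBulk} with $u=1/2$, every chain that uses no slow row has weight at most $\ell_{1/2}(z)+Ct^{0.35}$. Conversely, $n-m\ge ct$ because $\alpha<1/2$. So there is a point $y\in\Gamma_0$ to the left of $\sw_1$ with $z-y$ parallel to $(1,1)$, up to $\Or(1)$. The rate $1$ cells between $y$ and $z$ contain a chain of weight at least $\ell_{1/2}(z)-Ct^{0.35}$. It is admissible for every $k$, and it extends to a chain counted in $P_j$. Hence, w.o.p.,
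\begin{equation}\label{eqFlat}
P_j=\ell_{1/2}(z)+\Or(t^{0.35}),\qquad \min_kL_k=\ell_{1/2}(z)+\Or(t^{0.35}).
\end{equation}

The corners that contribute to $Q_j$ are at distance $\Or(1)$ from the origin. The proof of \eqref{eqQ} applies, with the slow rows used along
\[
m-\frac{n}{\theta_{1-\alpha}}=\frac{\alpha(1-2\alpha)}{2(1-\alpha)}\,t+\Or(t^{0.6})=\frac{\alpha^2t}{D}+\Or(t^{0.6})
\]
columns. Each weight has variance $\alpha^{-2}$, so $(Q_j-\ell_{1-\alpha}(z))/\sqrt{t/D}$ converges in distribution to $\lambda_{M+1-j}(1)$.

Choose $z$ with $n+m=t/2$ and $m-n=(\alpha-\frac12)t+\xi\sqrt{Dt}$, up to rounding. Then $\ell_{1/2}(z)=t$ and $\ell_{1-\alpha}(z)=t+\xi\sqrt{t/D}$, up to $\Or(1)$. By Theorem~\ref{ThmMinMax} and \eqref{eqKappa},
\[
\Pb(K(z)\ge j)\longrightarrow\Pb(-\lambda_{M+1-j}(1)<\xi).
\]
By \eqref{eqFlat} and \eqref{eqF1}, w.o.p.\ $\Gamma_t$ stays within $\Or(t^{0.35})$ of the line $\ell_{1/2}=t$ near $z$. So $X_j(t)\ge m-n+t^{0.4}$ implies $F_j(t)<n$ and $H_j(t)\ge m$, and hence $K(z)<j$. Likewise $X_j(t)\le m-n-t^{0.4}$ implies $K(z)\ge j$. The limit law is continuous, so the claim follows.
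\end{proof}

\subsection{Rarefaction fan}

We use two standard facts. Let $R(x)$ be the last passage time from the cell $x$ to $z$ through rate $1$ weights.

First, fix $u\in(0,1)$ and let $z\to\infty$ in the direction $(u^2,(1-u)^2)$. Almost surely, $R(x)-R(x')$ converges to a limit $\mathcal B_u(x,x')$, and there is a semi-infinite geodesic from $(1,1)$ with this asymptotic direction. The increments $\mathcal B_u((i,1),(i+1,1))$ and $\mathcal B_u((1,l),(1,l+1))$, $i,l\ge1$, are independent exponentials with rates $u$ and $1-u$ respectively~\cite{FP05,Sep18}.

Second, consider $j$ exponential queues in series, with service rate $\beta$ and Poisson arrivals of rate $u<\beta$. In equilibrium, the total sojourn time of a customer is a sum of $j$ independent exponentials of rate $\beta-u$~\cite[Section 2.2]{Kel79}.

\begin{proof}[Proof of Proposition~\ref{PropFan}]
Put $u=(1-\xi)/2$, so that $\max\{0,1-\alpha\}<u<\min\{1,\beta\}$. Let $z=(n,m)=t(u^2,(1-u)^2)$, rounded. Then $\gamma(z)=t$ and $m-n=\xi t$, up to $\Or(1)$. Let $C_j(i)$ be the last passage time through the first $i$ rows of the columns $\sw_1,\dots,\sw_j$. Then
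\begin{equation}\label{eqFanP}
P_j-R(1,1)=\max_{i\le n}\big[C_j(i)-(R(1,1)-R(i,1))\big].
\end{equation}

Take $u'\in(u,\min\{1,\beta\})$. For large $t$, the semi-infinite geodesic from $(1,1)$ that belongs to $u'$ reaches row $n$ before column $m$. It therefore meets the geodesic from $(i,1)$ to $z$ for every $i\le n$. Splitting both at a common point gives
\[
R(1,1)-R(i,1)\ge\mathcal B_{u'}((1,1),(i,1)).
\]
The right side grows like $i/u'$, whereas $C_j(i)$ grows like $i/\beta$. So the maximum in \eqref{eqFanP} is attained at an index that stays bounded, and \eqref{eqFanP} converges almost surely to
\[
\sup_{i\ge1}\big[C_j(i)-\mathcal B_u((1,1),(i,1))\big].
\]
Read backwards, this is the last passage expression for the equilibrium sojourn time in $j$ queues in series. It is thus a sum of $j$ exponentials of rate $\beta-u$. In the same way, $Q_j-R(1,1)$ converges to a sum of $M+1-j$ exponentials of rate $\alpha-1+u$. The two limits are independent.

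Superpose two independent Poisson processes with these rates. The first sum is the smaller one exactly when at least $j$ of the first $M$ points come from the first process. Each point does so with probability $(\beta-u)/(\alpha+\beta-1)=p$. By Theorem~\ref{ThmMinMax} and \eqref{eqKappa}, $\Pb(K(z)\ge j)$ converges to the binomial tail in the statement.

Finally, $R(1,1)\le\min_kL_k\le L_M=P_M$, so $G(z)/\gamma(z)\to1$ in probability. The same holds in all nearby directions. By \eqref{eqF1} and monotonicity, $\Gamma_t/t$ converges to the curve $\gamma=1$ near $z/t$. As in the previous proof, for small $\varepsilon>0$ and with probability tending to one, $X_j(t)\ge(\xi+\varepsilon)t$ implies $K(z)<j$, and $X_j(t)\le(\xi-\varepsilon)t$ implies $K(z)\ge j$. The limit is continuous in $\xi$, which completes the proof.
\end{proof}

\end{document}
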